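\documentclass{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amstext,amssymb,amsopn,amsthm}

\title[Boundary Harnack principle for anisotropic stable processes]
{The boundary Harnack principle for anisotropic stable processes,
censored and killed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\sloppy
\footnotetext{\emph{2020 Mathematics Subject Classification:}
Primary 31B25, 60J45, secondary 26D10, 31C25, 60G52.\\
\emph{Key words and phrases:} boundary Harnack principle, censored stable
process, spectral measure, doubling measure, ruin probability, fractional
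Hardy inequality.}

\begin{abstract}
We find all the spectral measures for which a symmetric stable process,
censored or killed, satisfies the boundary Harnack principle in smooth sets
and in Lipschitz sets. We also estimate the ruin probabilities of the
censored process for every spectral measure.
\end{abstract}
\maketitle

\section{Main results and discussion}\label{sec:main}
Let $d\geq 2$ and $0<\alpha<2$. Let $\mu$ be a finite symmetric measure on
the unit sphere $S\subset\Rd$, not concentrated on a hyperplane, and let
$$
\nu(A)=\int_S\int_0^\infty 1_A(t\theta)\,t^{-1-\alpha}\,dt\,\mu(d\theta)
$$
be the L\'evy measure of the $\alpha$-stable process with spectral measure
$\mu$. For an open set $D\subsetneq\Rd$ we consider the operator
$$
\cL u(x)=\lim_{\eps\to0^+}\int_{\{|z|>\eps,\ x+z\in\Omega\}}
\big(u(x+z)-u(x)\big)\,\nu(dz)\,,\qquad x\in D\,,
$$
in the \emph{killed} case, $\Omega=\Rd$, and in the \emph{censored} case,
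$\Omega=D$ and $1<\alpha<2$. We determine when $\cL$ satisfies the boundary
Harnack principle (BHP).

\begin{thm}\label{main}
{\rm (a)} BHP holds in every bounded $C^{1,1}$ open set if and only if $\mu$
is doubling and
$$
\dim\mu>d-1-\frac{\alpha}{2}\ \ \mbox{in the killed case,}\qquad
\dim\mu>d-2\ \ \mbox{in the censored case.}
$$
{\rm (b)} In either case, BHP holds in every bounded Lipschitz open set if
and only if $\mu$ is doubling and $\dim\mu=d-1$.
\end{thm}

Here BHP is said to hold in $D$ if there are $C,R>0$ such that
\begin{equation}\label{bhp}
u(x)v(y)\leq C\,u(y)v(x)\,,\qquad x,y\in D\cap B(\xi,r)\,,
\end{equation}
whenever $\xi\in\partial D$, $0<r\leq R$, and $u,v\geq0$ are harmonic in
$B(\xi,2r)$. For a ball $B$, ``harmonic in $B$'' means that $\cL u=0$ in
$D\cap B$ and $u$ has zero boundary values on $B\setminus D$; the precise
definition is given below. We write
$\mu(\theta,t)=\mu(S\cap B(\theta,t))$, and we call $\mu$ \emph{doubling} if
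$\mu(\theta,2t)\leq C\mu(\theta,t)$ for all $\theta\in S$ and $t>0$. Such a
measure has full support, and $\dim\mu\leq d-1$ denotes its lower regularity
dimension \cite{KLV}, that is, the supremum of the numbers $a$ for which
$$
\mu(\theta,t)\leq C_a\,(t/r)^a\mu(\theta,r)\,,\qquad
\theta\in S\,,\quad 0<t\leq r\leq1\,.
$$

The condition in (b) depends neither on $\alpha$ nor on the censoring, and it
admits singular measures. An example on the circle is the Riesz product
$\prod_{k\geq1}(1+a_k\cos4^k\varphi)\,d\varphi$ with $a_k=1/(2\sqrt k)$. It
is singular because $\sum a_k^2=\infty$ (\cite[Chapter V]{Zy}). The arc of
length $4^{-m}2\pi$ centered at $\varphi$ has measure comparable to
$4^{-m}\prod_{k\leq m}(1+a_k\cos4^k\varphi)$, so the measure is doubling and
has dimension $1$.

The measures with density $|\theta_1|^a$, $a>-1$, are doubling and have
dimension $d-1+\min(a,0)$. For them BHP holds in Lipschitz sets exactly when
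$a\geq0$. In $C^{1,1}$ sets it holds for the killed process exactly when
$a>-\alpha/2$, and for the censored process it always holds. In the plane
every doubling $\mu$ has positive dimension, hence the censored process
satisfies BHP in smooth planar sets if and only if $\mu$ is doubling.

The ruin probabilities require no assumption on $\mu$. Let
$\delta(x)=\dist(x,D^c)$. We say that $D$ is \emph{$C^{1,1}$ at scale $R$} if
at each point of $\partial D$ there are two tangent balls of radius $R$, one
in $D$ and one in $D^c$.

\begin{thm}\label{ruin}
In the censored case there are $r_0,C>0$, depending only on $\alpha$ and
$\mu$, with the following property. Let $D$ be $C^{1,1}$ at scale $R$,
$\xi\in\partial D$ and $0<r\leq r_0R$. If $0\leq u\leq1$ is harmonic in
$B(\xi,r)$ and $u=1$ on $D\setminus B(\xi,r)$, then
$$
C^{-1}(\delta(x)/r)^{\alpha-1}\leq u(x)\leq C(\delta(x)/r)^{\alpha-1}\,,
\qquad x\in D\cap B(\xi,r/2)\,.
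$$
\end{thm}

This applies to the probability that the censored process leaves $B(\xi,r)$
before it dies at $\partial D$.

The sufficiency in Theorem~\ref{main} follows from an approximate
factorization of harmonic functions. For a ball $B$ let $s_B$ be the mean
exit time from $D\cap B$, defined analytically below. We call $D$
\emph{$(\kappa,R)$-fat} if $D\cap B(x,r)$ contains a ball of radius
$\kappa r$ for all $x\in\overline D$ and $0<r\leq R$. Bounded Lipschitz open
sets are fat, and sets which are $C^{1,1}$ at scale $R$ are $(1/2,R)$-fat.
Throughout the paper
$$
\beta=\alpha/2\ \ \mbox{in the killed case,}\qquad
\beta=\alpha-1\ \ \mbox{in the censored case,}
$$
so that both conditions in Theorem~\ref{main}(a) read
$\dim\mu>d-1-(\alpha-\beta)$.

\begin{thm}\label{fact}
Let $\mu$ be doubling. Assume that $D$ is $(\kappa,R)$-fat and
$\dim\mu=d-1$, or that $D$ is $C^{1,1}$ at scale $R$ and
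$\dim\mu>d-1-(\alpha-\beta)$. If $\xi\in\overline D$, $0<r\leq R$, and
$u\geq0$ is harmonic in $B=B(\xi,r)$, then
$$
u(x)\approx s_B(x)\; r^{-d}\int_{\Rd}u(y)\,
\big[r^{-\alpha}\wedge\nu(B(y-\xi,r))\big]\,dy\,,\qquad x\in B(\xi,r/2)\,,
$$
with constants depending only on $\alpha$, $\mu$ and $\kappa$.
\end{thm}

Our starting point is \cite{BD}, where Bogdan and Dyda found the best
constant in the Hardy inequality for the censored process in the half-space.
As their motivation they named two problems for anisotropic censored
processes: to estimate the ruin probabilities, and to build the boundary
potential theory on Lipschitz domains. Theorem~\ref{ruin} solves the first
problem. For the second, Theorem~\ref{main} says exactly when the basic tool
of that theory is available. As they expected, the Hardy inequality is what
makes the censored case tractable. We use it in the form given by Loss and
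Sloane \cite{LS}, see Lemma~\ref{hardy}.

For the killed isotropic process, BHP was proved in Lipschitz domains by
Bogdan \cite{Bo}, and in arbitrary open sets by Bogdan, Kulczycki and
Kwa\'snicki \cite{BKK1}. It is known for anisotropic processes when $\mu$ has
a density bounded between two positive constants, see \cite{Sz,BKK2,CC}. For
the censored process it was proved in $C^{1,1}$ sets by Bogdan, Burdzy and
Chen \cite{BBC}, together with the isotropic ruin estimates. It was then
obtained in Lipschitz domains by Guan \cite{Gu}, and in Ahlfors regular open
sets by Cao and Chen \cite{CC}, again for kernels comparable to the isotropic
one. The necessary and sufficient condition of Chen and Wang \cite{CW} also
presupposes a comparability of the jump kernel. For more general $\mu$, in
the killed case, there are estimates of quotients in terms of the supremum or
the growth of the solutions, in smooth domains and outside convex cones
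\cite{RS,GR,RW}. They do not yield (\ref{bhp}), where $C$ does not depend on
$u$ and $v$.

The closest predecessor of Theorem~\ref{main} is the theorem of Bogdan and
Sztonyk \cite{BS}. It states that the \emph{interior} Harnack inequality for
the stable process is equivalent to the relative Kato condition
$$
\int_{B(y,1/2)}|y-z|^{\alpha-d}\,\nu(dz)\leq C\nu(B(y,1/2))\,,\qquad |y|>1\,.
$$
They left BHP as a problem for further study. Their condition holds if $\mu$
is doubling and $\dim\mu>d-1-\alpha$. Thus for the density $|\theta_1|^a$
with $-\min(1,\alpha)<a\leq-\alpha/2$, the killed process satisfies the
Harnack inequality, but BHP fails in some smooth set.

We comment on the method and its limits. The form of Theorem~\ref{fact} comes
from \cite{BKK1}. The estimate (\ref{exit}) below is an energy version of the
key exit estimate of \cite{BKK1} and \cite{CC}. The barriers in
Lemma~\ref{smooth} follow the idea of \cite{BBC}, and we use the iterations
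of De Giorgi and Stampacchia. For the sufficiency, the new step is to balance
the singularities of $\nu$ against the decay of the exit times, scale by
scale. For the necessity, it is an extremal argument on the sphere which
derives doubling from (\ref{bhp}). Theorem~\ref{main} concerns the two
classes of sets, and we do not give a criterion for an individual set. We do
not treat censoring for $\alpha\leq1$, when the isotropic censored process
does not reach a Lipschitz boundary \cite{BBC}.

The three theorems are proved in this section. The auxiliary estimates, which
do not depend on them, are collected in Section~\ref{sec:app}.

In what follows $B_r=B(0,r)$, $aB$ is the ball concentric with $B$ and $a$
times larger, and $\hat w=w/|w|$. The constants in $\lesssim$ and $\approx$
depend only on $\alpha$, $\mu$ and the fixed parameters of the statement at
hand. All functions vanish outside $\Omega$. Suprema and inequalities between
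functions are understood almost everywhere. We let
$$
\cE(u,v)=\frac12\int_\Omega\int_{\Omega-x}
(u(x+z)-u(x))(v(x+z)-v(x))\,\nu(dz)\,dx\,,
$$
and $Ng(x)=\int g(x+z)\,\nu(dz)$. By the symmetry of $\nu$,
\begin{equation}\label{sym}
\int\varphi\,Ng\,dx=\int g(y)\int\varphi(y+z)\,\nu(dz)\,dy\,,
\qquad \varphi,g\geq0\,.
\end{equation}
In polar coordinates we see that for $0<t\leq|w|/2$,
\begin{equation}\label{polar}
t|w|^{-1-\alpha}\mu\Big(\hat w,\frac{t}{4|w|}\Big)\lesssim\nu(B(w,t))
\lesssim t|w|^{-1-\alpha}\mu\Big(\hat w,\frac{2t}{|w|}\Big)\,.
\end{equation}

Let $\cF$ be the closure of $C_c^\infty(D)$ in $H^{\alpha/2}(\Rd)$, and let
$\cF_B$ consist of the functions in $\cF$ which vanish outside the ball $B$.
We call $u$ \emph{admissible} in $B$ if, for all $0\leq\eta\in C_c^\infty(B)$
and $\eps>0$, the function $\eta u$ is a bounded element of $\cF$ and
$\int\!\int_{|z|>\eps}\eta(x)|u(x+z)|\,\nu(dz)\,dx<\infty$. For such $u$ and
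$f\in L^1(B)$ we write $-\cL u\leq f$ in $B$ if
$$
\cE(u,\varphi)\leq\int f\varphi\,dx
$$
for all bounded $\varphi\geq0$ in $\cF$ with compact support in $B$. The
reverse inequality and the equality are defined likewise, and $u$ is
\emph{harmonic} in $B$ if $\cL u=0$ in $B$. The relation to the probabilistic
definition is explained at the end of the paper. If $B'\Subset B$ is a ball
and $\dist(A,B')>0$, then directly from the definitions,
\begin{equation}\label{cut}
-\cL(u1_{A^c})=-\cL u+N(u1_A)\quad\mbox{in }B'\,.
\end{equation}
We let $G_Bf\in\cF_B$ be the solution of $\cE(G_Bf,\varphi)=\int f\varphi$,
$\varphi\in\cF_B$ (see Lemma~\ref{green}), and we put $s_B=G_B1$. Note that
$\int G_Bf=\int s_Bf$.

\begin{proof}[Proof of Theorem~\ref{ruin}]
The upper bound follows from (\ref{exit}) and Lemma~\ref{smooth}. For the
lower bound, let $n$ be the inner normal at $\xi$. There is $a\in(0,1)$,
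independent of $n$, such that $\mu\{\theta:\theta\cdot n\geq a\}\geq a$. Let
$r_0=a^2/14$. If $x\in B(\xi,r)$, $\theta\cdot n\geq a$ and
$4r/a\leq t\leq8r/a$, then $w=x+t\theta-\xi$ satisfies $w\cdot n\geq3r$ and
$|w|^2\leq81r^2/a^2<2R\,w\cdot n$. So $x+t\theta$ lies in the inner tangent
ball and outside $B(\xi,r)$. Hence
$N1_{D\setminus B(\xi,r)}\gtrsim r^{-\alpha}$ on $B(\xi,r)$. By
Lemma~\ref{green}(iii), $u\gtrsim r^{-\alpha}s_{B(x,r/4)}$ for every
$x\in D\cap B(\xi,r/2)$, and Lemma~\ref{smooth} ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fact}]
By scaling we may assume that $B=B_1$ and $R\geq1$. Let
$$
W(y)=1\wedge\nu(B(y,1))\,,\qquad \Lambda=\int uW\,dy\,.
$$
There is $0<\sigma\leq1\wedge\alpha$ such that $\dim\mu>d-1-\sigma$ and
\begin{equation}\label{dec}
s_{B(x,t)}\lesssim t^\sigma s_{B(x,1/8)}\ \ \mbox{on }B(x,t/2)\,,
\qquad x\in\overline D\,,\quad 0<t\leq1/8\,.
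\end{equation}
For fat sets this is Lemma~\ref{fat}(ii). For $C^{1,1}$ sets we take
$\sigma=\alpha-\beta$ and use Lemma~\ref{smooth}. We fix $0<\eps<\sigma$ with
$\dim\mu>d-1-\eps$. For $z\in B_1$ and $0<t\leq\rho\leq1$ we have
\begin{eqnarray}
\nu(B(y-z,t))&\lesssim&t^{d-\eps}\rho^{\eps-d-\alpha}\,W(y)\,,
\qquad |y-z|\geq2\rho\,,\label{Wup}\\
\nu(B(y-z,\rho))&\geq&c(\rho)\,W(y)\,,\qquad y\in\Rd\,.\label{Wlow}
\end{eqnarray}
Both bounds follow from (\ref{polar}) and the assumptions on $\mu$, because
$W(y)\approx1$ for $|y|\leq4$, and $W(y)\approx\nu(B(y-z,1))$ for $|y|>4$. By
(\ref{Wlow}) and the admissibility of $u$, $\Lambda<\infty$.

We first prove that
\begin{equation}\label{carl}
u\lesssim\Lambda\quad\mbox{on }B_{7/8}\,.
\end{equation}
Let $M(t)=\sup_{B_t}u$, which is finite for $t<1$. Let $0<t<t'\leq15/16$,
$\rho=(t'-t)/3$, $x\in B_t$ and $B'=B(x,\rho)$. We put $\tilde u=u1_{3B'}$
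and $f=N(u-\tilde u)$. By (\ref{sym}) and (\ref{Wup}),
\begin{equation}\label{morrey}
\int_{B(z,\tau)}f\lesssim\Lambda\rho^{\eps-d-\alpha}\tau^{d-\eps}\,,
\qquad z\in B'\,,\quad 0<\tau\leq\rho\,.
\end{equation}
Lemma~\ref{green}(i) gives $0\leq G_{B'}f\lesssim\rho^{-d}\Lambda$. By
(\ref{cut}), $\tilde u-G_{B'}f$ is harmonic in $B'$, and it does not exceed
$M(t')$ on $\Rd$. Since $\int_{B'}u\leq\Lambda$, the estimate (\ref{dg})
applied to this function yields
$$
M(t)\leq\tfrac12M(t')+C(t'-t)^{-d}\Lambda\,.
$$
We iterate this along $t_k=15/16-q^k/16$, where $q<1$ and $q^d>1/2$, and we
obtain (\ref{carl}).

We now prove the upper bound. Let $x\in D\cap B_{1/2}$, $B^k=B(x,2^{-k})$ and
$G_k=G_{B^k}$. This time we put $\tilde u=u1_{B_{7/8}}$ and
$f=N(u-\tilde u)$. Then (\ref{morrey}) holds with $B'=B^3$ and $\rho=1/8$, so
$0\leq G_kf\lesssim\Lambda2^{-k(\alpha-\eps)}$ for $k\geq3$. For $m>3$ we
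write
$$
\tilde u=(\tilde u-G_3f)+\sum_{k=3}^{m-1}(G_kf-G_{k+1}f)+G_mf\,.
$$
The first term is harmonic in $B^3$ and at most $C\Lambda$ on $\Rd$, by
(\ref{carl}). By (\ref{exit}) it is at most $C\Lambda s_{B^3}$ on $B^4$. The
$k$-th term of the sum is harmonic in $B^{k+1}$ and at most
$C\Lambda2^{-k(\alpha-\eps)}$ on $\Rd$. By (\ref{exit}) and (\ref{dec}),
$$
G_kf-G_{k+1}f\lesssim\Lambda2^{k\eps}s_{B^{k+1}}
\lesssim\Lambda2^{k(\eps-\sigma)}s_{B^3}\quad\mbox{on }B^{k+2}\,.
$$
Since $\eps<\sigma$ and $s_{B^3}\leq s_{B_1}$, we get
$u\lesssim\Lambda(s_{B_1}+2^{-m(\alpha-\eps)})$ on $B(x,2^{-m-1})$. These
balls cover $D\cap B_{1/2}$, and the constant does not depend on $x$ or $m$.
Letting $m\to\infty$ we obtain $u\lesssim\Lambda s_{B_1}$ on $B_{1/2}$.

For the lower bound, let $x\in D\cap B_{1/2}$ and $t=1/(4K)$, with $K$ from
Lemma~\ref{fat}. We choose a ball $B'=B(a,\rho)\subset D\cap B(x,t)$, where
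$\rho\leq\kappa t$ is a constant so small that (\ref{carl}) gives
$\int_{3B'}uW\leq\Lambda/2$. By Lemma~\ref{green}(ii) and (iii), (\ref{sym})
and (\ref{Wlow}),
$$
\int_{B'}u\gtrsim\int_{(3B')^c}u(y)\,\nu(B(y-a,\rho/2))\,dy\gtrsim\Lambda\,.
$$
Lemma~\ref{fat}(i) now gives $u\gtrsim\Lambda s_{B(x,t)}$. Finally,
$s_{B_1}\lesssim s_{B(x,t)}$ on $B(x,t/2)$ by (\ref{exit}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The conditions are sufficient by Theorem~\ref{fact}. To prove that they are
necessary, we consider the sets
$$
D=U\cup A\,,\qquad A=\{y:\ 3<|y|<7\}\,,
$$
where $U$ is either $B_1$ or the intersection of $B_1$ with an open circular
cone with vertex at $0$. Suppose that BHP holds in $D$ with some $R\leq1/2$.
In this proof the constants may depend on $D$.

Let $\xi\in\partial U$, $r\leq R$ and $B=B(\xi,2r)$. Let $g\geq0$ be bounded
and vanish outside $A$, and let $f=Ng$. Then $u=g+G_Bf$ is harmonic in $B$.
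So is $v=1_A+G_BN1_A$, and $v\approx s_B$ on $B$ because $N1_A\approx1$ on
$B_2$. We integrate (\ref{bhp}) over $y\in D\cap B(\xi,r)$. Since
$\int_{B(\xi,r)}s_B\gtrsim r^{d+\alpha}$ by Lemma~\ref{green}(ii), we get
\begin{equation}\label{star}
G_Bf\lesssim r^{-d-\alpha}\,s_B\int s_Bf\quad\mbox{on }B(\xi,r)\,.
\end{equation}
We will repeatedly pass from $f$ to $\nu$, as follows. Let $\varphi,\psi\geq0$
be bounded and supported in $B_{5/2}$, with $\varphi$ lower and $\psi$ upper
semicontinuous. If $\int\varphi f\leq\int\psi f$ for all $g$ as above, then
\begin{equation}\label{pass}
\int\varphi(y+w)\,\nu(dw)\leq\int\psi(y+w)\,\nu(dw)\,,\qquad y\in A\,.
\end{equation}
Indeed, this holds for almost every $y\in A$ by (\ref{sym}), and then for
every $y\in A$ by semicontinuity.

\medskip
We first take $U=B_1$ and prove that \emph{$\mu$ is doubling}. The set $D$ is
$C^{1,1}$ at scale $1$. For $\rho\leq r/2$ we integrate (\ref{star}) over
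$B(\xi,2\rho)$. By $G_Bf\geq G_{B(\xi,2\rho)}f$ and Lemma~\ref{smooth},
$$
\rho^{\alpha-\beta}\int_{B(\xi,\rho)}\delta^\beta f
\lesssim\int s_{B(\xi,2\rho)}f
\lesssim\rho^{d+\beta}\,r^{\alpha-d-2\beta}\int_B\delta^\beta f\,.
$$
Let $4<|z|<6$ and $n\in S$. We use (\ref{pass}) with $\xi=-n$ and $y=-z-n$,
and we obtain
\begin{equation}\label{oneside}
\int_{B(z,\rho)}\delta_*^\beta\,d\nu\lesssim
\Big(\frac\rho r\Big)^{d-1+a}\int_{B(z,3r)}\delta_*^\beta\,d\nu\,,\qquad
\delta_*(w)=(1-|w-z-n|)_+\,.
\end{equation}
Here $a=1+2\beta-\alpha$ equals $1$ or $\alpha-1$, so $a>0$.

Let $M\geq100$ be a constant to be chosen, let $0<t\leq R/(4M)$, and fix
$\theta_0\in S$. We choose $\theta\in S$ which nearly maximizes
$e^{-|\theta-\theta_0|/t}\mu(\theta,t)$, namely
\begin{equation}\label{select}
\mu(\theta',t)\leq2\mu(\theta,t)
\exp\frac{|\theta'-\theta_0|-|\theta-\theta_0|}{t}\,,\qquad\theta'\in S\,.
\end{equation}
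In particular $\mu(\theta,t)>0$. Since $\mu$ is symmetric, we may assume that
$\theta\cdot\theta_0\geq0$. We claim that $|\theta-\theta_0|\leq M^2t$ if $M$
is large enough.

Suppose otherwise. We write $\theta_0=\theta\cos\phi+n\sin\phi$, where
$0<\phi\leq\pi/2$ and $n\in S$ is orthogonal to $\theta$. For $\theta'\in S$,
$$
|\theta'-\theta_0|^2=|\theta-\theta_0|^2+|\theta'-\theta|^2\cos\phi
-2\,n\cdot\theta'\sin\phi\,.
$$
As $\sin\phi=|\theta-\theta_0|\cos(\phi/2)$, the concavity of the square root
gives
\begin{equation}\label{concave}
|\theta'-\theta_0|-|\theta-\theta_0|\leq
\frac{|\theta'-\theta|^2}{2M^2t}-n\cdot\theta'\cos(\phi/2)\,.
\end{equation}
We apply (\ref{oneside}) with this $n$, and with $z=5\theta-8tn$, $\rho=14t$
and $3r=Mt$. On the ball $B(5\theta,6t)\subset B(z,\rho)$ we have
$\delta_*\geq2t$. This ball contains the points $\tau\theta'$ with
$|\tau-5|<t$ and $|\theta'-\theta|<t$. So the left-hand side of
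(\ref{oneside}) is at least $ct^{\beta+1}\mu(\theta,t)$.

To estimate the right-hand side, we cover $B(z,Mt)$ by balls $B(w,t)$, with
$w\in B(z,2Mt)$ running through a cubic lattice of mesh comparable to $t$. On
$B(w,t)$ we have $\delta_*\leq(n\cdot w+9t)_+$, so only the points with
$n\cdot w>-9t$ matter. For them $4<|w|<6$ and $|\hat w-\theta|\leq2Mt$.
Therefore (\ref{polar}), (\ref{select}) and (\ref{concave}) give
$$
\nu(B(w,t))\lesssim t\,\mu(\hat w,t)\lesssim
t\,\mu(\theta,t)\exp\Big(-\frac{(n\cdot w)_+}{10t}\Big)\,.
$$
Each slab $jt\leq n\cdot w<(j+1)t$ contains at most $CM^{d-1}$ of the points
$w$. Summing over $j$ we get
$$
\int_{B(z,Mt)}\delta_*^\beta\,d\nu\lesssim M^{d-1}t^{\beta+1}\mu(\theta,t)\,.
$$
Thus (\ref{oneside}) yields $1\lesssim M^{-a}$, with a constant independent
of $M$, $t$ and $\theta_0$. This is false for large $M$. We fix such an $M$,
and the claim is proved.

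By the claim and (\ref{select}),
$$
\mu(\theta',t)\leq2e^{|\theta'-\theta_0|/t}\,\mu(\theta_0,(M^2+1)t)\,,
\qquad\theta',\theta_0\in S\,.
$$
Taking $\theta'\in\supp\mu$ we see that $\supp\mu=S$. Covering
$S\cap B(\theta_0,2(M^2+1)t)$ by a bounded number of balls $B(\theta',t)$ we
get the doubling inequality for small radii. For the remaining radii it
follows from $\supp\mu=S$ and compactness.

\medskip
We keep $U=B_1$ and prove that \emph{$\dim\mu>d-1-(\alpha-\beta)$}. Fix
$\xi\in\partial U$, and let $r_k=2^{-k}r$. The balls
$$
Q_k=B\big((1-3r_k/8)\xi,\ r_k/8\big)\subset U\cap B(\xi,r_k/2)
$$
are disjoint, and $\delta\geq r_k/4$ on $Q_k$. Let $v_k=G_B(f1_{Q_k})$. By
Lemma~\ref{smooth},
$$
\int_{B(\xi,r_k)}v_k\geq\int_{Q_k}s_{B(\xi,r_k)}f
\gtrsim r_k^\alpha\int_{Q_k}f\,.
$$
Since $\supp\mu=S$, Lemma~\ref{fat}(i) applies to $v_k$ if $2^k\geq K$.
Together with Lemma~\ref{smooth} it gives
$$
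v_k\gtrsim\delta^\beta\,r_k^{\alpha-\beta-d}\int_{Q_k}f
\quad\mbox{on }B(\xi,r_k/2)\,.
$$
On the other hand, by (\ref{star}),
$\sum_kv_k\leq G_Bf\lesssim\delta^\beta r^{\alpha-\beta-d}\int_Bf$ on
$B(\xi,r)$. We compare the two bounds near $\xi$ for each finite sum, and we
get
$$
\sum_{2^k\geq K}r_k^{\alpha-\beta-d}\int_{Q_k}f
\lesssim r^{\alpha-\beta-d}\int_Bf\,.
$$
Let $\theta\in S$ and $b(t)=t^{\alpha-\beta-d+1}\mu(\theta,t)$. We use
(\ref{pass}) with $y=\xi-5\theta$, and then (\ref{polar}) and doubling. The
result is
$$
\sum_{k\geq0}b(2^{-k}r)\leq Cb(r)\,,\qquad 0<r\leq R\,,
$$
where $C>1$ does not depend on $\theta$; the terms with $2^k<K$ are trivially
bounded by a multiple of $b(r)$. So the tails $T_m=\sum_{k\geq m}b(2^{-k}r)$
satisfy $T_m\leq C(T_m-T_{m+1})$, and
$$
b(2^{-m}r)\leq T_m\leq C(1-1/C)^m\,b(r)\,.
$$
This means that $\dim\mu>d-1-(\alpha-\beta)$, and (a) is proved.

\medskip
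Finally, suppose that BHP holds in all bounded Lipschitz open sets. By (a),
$\mu$ is doubling. We prove that \emph{$\dim\mu=d-1$}. Let $\eps>0$. We take
$\xi=0$ and $U=\Gamma\cap B_1$, where the cone $\Gamma$ is so narrow that
Lemma~\ref{thin} gives $s_B\lesssim t^\alpha(r/t)^\eps$ on $B_t$ for
$t\leq r$. Let $Q$ be a ball of radius comparable to $t$ such that
$2Q\subset\Gamma\cap B_t$. By Lemma~\ref{green} and (\ref{star}),
$$
t^\alpha\int_Qf\lesssim\int s_{2Q}f\leq\int_{2Q}G_Bf
\lesssim t^{d+\alpha}(r/t)^\eps\,r^{-d}\int_Bf\,.
$$
By (\ref{pass}) with $y=-5\theta$, (\ref{polar}) and doubling,
$\mu(\theta,t)\lesssim(t/r)^{d-1-\eps}\mu(\theta,r)$ for all $\theta\in S$
and $0<t\leq r\leq R$. As $\eps$ is arbitrary, (b) follows.
\end{proof}

\section{Appendix}\label{sec:app}
In this section the constants do not depend on $D$, except through $\kappa$
in Lemma~\ref{fat}. We may therefore rescale freely. We denote by $\cE_0$ the
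form $\cE$ with $\Omega=\Rd$. Its symbol is comparable to $|\cdot|^\alpha$,
because $\int|\theta\cdot n|^\alpha\mu(d\theta)\approx1$ for $n\in S$. In the
censored case,
\begin{equation}\label{kill}
\cE_0(u,\varphi)=\cE(u,\varphi)+\int_Du(x)\varphi(x)\,\nu(D^c-x)\,dx\,.
\end{equation}
We recall that $\cF$ is stable under normal contractions and under
multiplication by bounded Lipschitz functions. We will often use the
inequality $\cE(w_+,w_+)\leq\cE(w,w_+)$.

\begin{lem}\label{hardy}
For $u\in\cF$ we have $\cE(u,u)\approx\|(-\Delta)^{\alpha/4}u\|_2^2$.
\end{lem}
\begin{proof}
It suffices to prove that $\cE_0(u,u)\lesssim\cE(u,u)$ for
$u\in C_c^\infty(D)$ in the censored case. We follow \cite{LS}, where the
following is deduced from the inequality of \cite{BD}. If $1<\alpha<2$,
$J\subset\R$ is open and $h\in C_c^\infty(J)$, then
$$
\frac12\int_J\!\int_J\frac{(h(s)-h(t))^2}{|s-t|^{1+\alpha}}\,ds\,dt
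\geq\kappa_{1,\alpha}\int_J\frac{h^2(s)}{\dist(s,J^c)^\alpha}\,ds\,,
$$
where $\kappa_{1,\alpha}>0$ depends only on $\alpha$. We have
$\int_{J^c}|s-t|^{-1-\alpha}dt\leq(2/\alpha)\dist(s,J^c)^{-\alpha}$. So the
double integral over $\R\times\R$ is at most a constant times that over
$J\times J$. We apply this to $u$ on each line parallel to $\theta$, with $J$
the part of the line in $D$. Then we integrate over these lines, and with
respect to $\mu(d\theta)$.
\end{proof}

\begin{lem}\label{green}
Let $B$ be a ball of radius $\rho$.
\begin{itemize}
\item[(i)] Let $0\leq\eps<\alpha$ and $f\geq0$. If
$\int_{B\cap B(z,t)}f\leq Ht^{d-\eps}$ for $z\in B$ and $t\leq\rho$, then
$G_Bf$ exists and $0\leq G_Bf\lesssim H\rho^{\alpha-\eps}$. Moreover,
$G_{B'}f\leq G_Bf$ for balls $B'\subset B$. In particular
$s_B\lesssim\rho^\alpha$.
\item[(ii)] If $B\subset D$, then $s_B\gtrsim\rho^\alpha$ on $\frac12B$.
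\item[(iii)] Let $u\geq0$ and $-\cL u\geq0$ in $B$. If $B'\Subset B$ is a
ball and $\dist(A,B')>0$, then
$$
u\geq s_{B'}\inf_{B'}N(u1_A)\qquad\mbox{and}\qquad
\int_{B'}u\geq\int s_{B'}N(u1_A)\,.
$$
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\rho=H=1$ and $m=f1_B\,dx$, so that $m(B(z,t))\lesssim t^{d-\eps}$
for all $z$ and $t$. Let $q=2(d-\eps)/(d-\alpha)>2$. For such $m$, Adams'
theorem \cite[Theorem 7.2.2]{AH} states that
$\|w\|_{L^q(m)}\lesssim\|(-\Delta)^{\alpha/4}w\|_2$. By Lemma~\ref{hardy} and
the Riesz representation theorem, $v=G_Bf$ exists. For $k\geq0$ and
$w=(v-k)_+$,
$$
\|w\|_{L^q(m)}^2\lesssim\cE(w,w)\leq\int w\,dm
\leq\|w\|_{L^q(m)}\,m(v>k)^{1-1/q}\,.
$$
Hence $(l-k)^qm(v>l)\lesssim m(v>k)^{q-1}$ for $l>k$. Since $q-1>1$,
Stampacchia's iteration gives $m(v>k)=0$ for some $k\lesssim1$. For this $k$
we have $\cE(w,w)=0$, so $v\leq k$. Positivity and monotonicity follow by
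testing with $(-v)_+$ and with $(G_{B'}f-G_Bf)_+$.

(ii) Let $\rho=1$, and let $0\leq\eta\in C_c^\infty(B)$ be a fixed bump
function equal to $1$ on $\frac12B$. By (\ref{kill}),
$\cE(\eta,\varphi)\leq\cE_0(\eta,\varphi)\leq C\int\varphi$ for
$0\leq\varphi\in\cF_B$. Taking $\varphi=(\eta-Cs_B)_+$ we get
$\eta\leq Cs_B$.

(iii) Let $f$ be bounded and $0\leq f\leq N(u1_A)$ on $B'$. The function
$\varphi=(G_{B'}f-u1_{A^c})_+$ belongs to $\cF_{B'}$. By (\ref{cut}), applied
in a ball slightly larger than $B'$, we have $\cE(\varphi,\varphi)\leq0$. So
$u\geq G_{B'}f$. We now take $f$ constant, or $f=k\wedge N(u1_A)$ with
$k\to\infty$.
\end{proof}

\begin{lem}\label{degiorgi}
Let $B$ be a ball of radius $\rho$, and let $m>0$. Assume that $u\leq m$ on
$\Rd$ and $-\cL u\leq m\rho^{-\alpha}$ in $B$. Then on $\frac12B$ we have
\begin{eqnarray}
u&\leq&\eps m+C_\eps\,\rho^{-d}\int_Bu_+\qquad\mbox{for every }\eps>0\,,
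\label{dg}\\
u&\lesssim&m\rho^{-\alpha}s_B\,.\label{exit}
\end{eqnarray}
\end{lem}
\begin{proof}
Suppose that $u\leq m$ on $\Rd$ and $-\cL u\leq f$ in some ball. Let $\eta$
be smooth and compactly supported in that ball, with $0\leq\eta\leq1$. Let
$k\geq0$ and $w=(u-k)_+$. Then $\cE(w,\eta^2w)\leq\cE(u,\eta^2w)$. We use the
identity behind the ground state representation in \cite{BD},
\begin{eqnarray*}
(\eta(x)w(x)-\eta(y)w(y))^2&=&(w(x)-w(y))(\eta^2(x)w(x)-\eta^2(y)w(y))\\
&&+\ w(x)w(y)(\eta(x)-\eta(y))^2\,.
\end{eqnarray*}
Since $w\leq m$ and
$\int(\eta(x+z)-\eta(x))^2\nu(dz)\lesssim\|\nabla\eta\|_\infty^\alpha$, we
obtain
\begin{equation}\label{cacc}
\cE(\eta w,\eta w)\leq\int f\eta^2w+
Cm\|\nabla\eta\|_\infty^\alpha\int_{\supp\eta}w\,.
\end{equation}

To prove (\ref{dg}), let $m=1$ and $B=B_1$. We put $r_j=(1+2^{-j})/2$,
$w_j=(u-\eps(1-2^{-j}))_+$ and $a_j=\int_{B_{r_j}}w_j$. Let
$g=\eta w_{j+1}$, where $\eta\in C_c^\infty(B_{r_j})$ equals $1$ on
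$B_{r_{j+1}}$ and $|\nabla\eta|\lesssim2^j$. Then
$|\{g\neq0\}|\leq2^{j+1}a_j/\eps$, and $\cE(g,g)\lesssim2^{j\alpha}a_j$ by
(\ref{cacc}). The H\"older and Sobolev inequalities and Lemma~\ref{hardy}
give
$$
a_{j+1}\leq\int g\lesssim|\{g\neq0\}|^{\frac12+\frac\alpha{2d}}\,
\cE(g,g)^{\frac12}\leq C_\eps4^j\,a_j^{1+\frac\alpha{2d}}\,.
$$
So there is $c_\eps>0$ such that $a_0\leq c_\eps$ implies $a_j\to0$, that is,
$u\leq\eps$ on $B_{1/2}$. If $a_0>c_\eps$, then $u\leq1\leq a_0/c_\eps$. This
proves (\ref{dg}).

Next we find a constant $M$ with the following property:
\begin{equation}\label{core}
\mbox{if $v\leq1$ on $\Rd$ and $-\cL v\leq-M$ in $B_1$, then $v\leq0$ on
$B_{1/2}$.}
\end{equation}
Let $\rho_k=r_k-r_{k+1}=2^{-k-2}$. We show by induction that $v\leq8^{-k}$ on
$B_{r_k}$. This is true for $k=0$. Assume it up to $k$, and let
$x\in B_{r_{k+1}}$, $B'=B(x,\rho_k/2)$ and $\tilde v=v1_{B_{r_k}}$. For
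$j\leq k$ the set $B_{r_j}^c$ is at distance at least $\rho_j/2$ from $B'$.
Hence on $B'$,
$$
N(v-\tilde v)\lesssim\sum_{j=0}^k8^{-j}\rho_j^{-\alpha}\lesssim1\,.
$$
For large $M$, (\ref{cut}) gives $-\cL\tilde v\leq-M/2$ in $B'$. Also
$\tilde v\leq8^{-k}$ on $\Rd$. We use (\ref{cacc}) with $w=\tilde v_+$ and a
cut-off function equal to $1$ on $\frac12B'$, and we get
$$
M\int_{\frac12B'}\tilde v_+\lesssim8^{-2k}\rho_k^{d-\alpha}
\lesssim8^{-k}\rho_k^d\,.
$$
By (\ref{dg}) in $\frac12B'$, we have $v\leq8^{-k}(1/16+C/M)$ on
$\frac14B'$. This is at most $8^{-k-1}$ if $M\geq16C$, which completes the
induction and proves (\ref{core}). For $m=1$ and $B=B_1$, the estimate
(\ref{exit}) is (\ref{core}) applied to $v=u-(M+1)s_B$.
\end{proof}

The next lemma is a form of the known weak Harnack inequality, compare
\cite{RW}. We give a proof which covers singular $\mu$.

\begin{lem}\label{weak}
There is $K_0\geq2$ with the following property. If $B$ is a ball,
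$K_0B\subset D$, $u\geq0$ and $-\cL u\geq0$ in $K_0B$, then
$u\gtrsim|B|^{-1}\int_Bu$ on $B$.
\end{lem}
\begin{proof}
Let $X$ be the stable process on $\Rd$ with L\'evy measure $\nu$. Its
densities $p_t$ are bounded and continuous, and $p_1(0)>0$. We choose $\rho$
such that $p_1\geq p_1(0)/2$ on $B_{2\rho}$. Then we choose $T>\rho$ such
that
$$
q=P^0\Big(\sup_{t\leq1/2}|X_t|\geq T-\rho\Big)\leq
\frac{p_1(0)}{8\|p_{1/2}\|_\infty}\,.
$$
Let $K_0=4T/\rho$. By scaling we may assume that $B=B_\rho$. By (\ref{cut})
and (\ref{kill}), the bounded function $u1_{B_{3T}}$ is superharmonic for $X$
in $B_{2T}$ in the sense of distributions. After mollification we may assume
that $u$ is smooth, bounded and superharmonic in $B_T$. By Dynkin's formula,
$u(x)\geq E^x[u(X_1);\,\tau>1]$, where $\tau$ is the exit time from $B_T$.
For Borel $A\subset B$,
$$
\int_AE^x[(u1_B)(X_1);\,\tau\leq1]\,dx\leq
2q\|p_{1/2}\|_\infty|A|\int_Bu\,.
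$$
Indeed, the paths which visit $B_T^c$ during $[0,1/2]$ contribute at most
half of this bound, by the Markov property. So do the paths which visit
$B_T^c$ during $[1/2,1]$, by time reversal. It follows that
$\int_Au\geq\frac14p_1(0)|A|\int_Bu$.
\end{proof}

\begin{lem}\label{fat}
Let $\supp\mu=S$, let $D$ be $(\kappa,R)$-fat, and let $x\in\overline D$. Put
$K=(4K_0+2)/\kappa$.
\begin{itemize}
\item[(i)] If $Kr\leq R$, $v\geq0$ and $-\cL v\geq0$ in $B(x,Kr)$, then
$$
v\gtrsim r^{-d-\alpha}\,s_{B(x,r)}\int_{B(x,r)}v\,.
$$
\item[(ii)] There is $\sigma>0$, depending only on $\alpha$, $\mu$ and
$\kappa$, such that $s_{B(x,t)}\lesssim(t/r)^\sigma s_{B(x,r)}$ for
$0<t\leq r\leq R$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By fatness, there is a ball $Q$ of radius $r$ such that
$$
2K_0Q\subset D\cap B(x,Kr)\setminus B(x,2r)\,.
$$
By the full support of $\mu$, scaling and compactness,
$\nu(Q-z)\gtrsim r^{-\alpha}$ for $z\in B(x,r)$. Lemma~\ref{green} and
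(\ref{sym}) give
$$
\int_{2Q}v\geq\int s_{2Q}N(v1_{B(x,r)})
\gtrsim r^\alpha\int_{B(x,r)}v(z)\,\nu(Q-z)\,dz\gtrsim\int_{B(x,r)}v\,.
$$
By Lemma~\ref{weak}, $v\gtrsim r^{-d}\int_{B(x,r)}v$ on $Q$. Therefore
\begin{equation}\label{onejump}
N(v1_Q)\gtrsim r^{-d-\alpha}\int_{B(x,r)}v\quad\mbox{on }B(x,r)\,,
\end{equation}
and (i) follows from Lemma~\ref{green}(iii).

(ii) Let $r=1$, $h=s_{B(x,1)}$ and $t_k=K^{-k}$. For $k\geq1$ we put
$$
a_k=t_k^{-d-\alpha}\int_{B(x,t_k)}h\,,\qquad A_k=a_1+\ldots+a_k\,.
$$
The balls $Q$ chosen in (i) for the radii $t_1,\ldots,t_k$ are disjoint.
Adding the corresponding inequalities (\ref{onejump}) for $v=h$, and using
Lemma~\ref{green}(iii), we get
$$
h\gtrsim A_k\,s_{B(x,t_k)}\,.
$$
By fatness and Lemma~\ref{green}(ii),
$\int s_{B(x,t_k)}\gtrsim t_k^{d+\alpha}$. Thus $a_1\gtrsim1$, and
$a_k\geq cA_k$ with some $c\in(0,1)$. Hence $A_k\geq A_{k-1}/(1-c)$, and so
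$s_{B(x,t_k)}\lesssim(1-c)^kh$. The other values of $t$ follow by
monotonicity.
\end{proof}

\begin{lem}\label{smooth}
Let $D$ be $C^{1,1}$ at scale $R$, $x_0\in\overline D$, $0<r\leq R$ and
$B=B(x_0,r)$. Then $s_B\lesssim r^\alpha(1\wedge\delta/r)^\beta$ on $B$, and
the reverse inequality holds on $\frac12B$.
\end{lem}
\begin{proof}
Let $r=1$. The signed distance to $\partial D$ has a Lipschitz gradient
within distance $1/2$ of $\partial D$ (\cite[Chapter 7]{DZ}). Composing it
with a fixed smooth nondecreasing function, we obtain $\omega:\Rd\to\R$ with
the following properties:
\begin{itemize}
\item $D=\{\omega>0\}$, $\omega\approx1\wedge\delta$ on $D$, and
$\omega=\delta$ where $0<\delta<1/4$;
\item $|\omega|\leq1/2$, $|\nabla\omega|\leq1$, and $\nabla\omega$ is
Lipschitz with a universal constant.
\end{itemize}
Let $\eta=\frac14\min(\beta,\alpha-\beta,1-\beta,\frac13)$ and
$p\in\{\beta,\beta+\eta\}$. We estimate $\cL\omega_+^p$ at a point $x\in D$
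where $t=\delta(x)$ is small. Let $n=\nabla\omega(x)$, and let
$$
F(a)=a_+^p-t^p\ \ \mbox{(killed case),}\qquad
F(a)=a_+^p-t^p1_{a>0}\ \ \mbox{(censored case).}
$$
Then $\cL\omega_+^p(x)={\rm p.v.}\int F(\omega(x+z))\,\nu(dz)$. If we replace
$\omega(x+z)$ by $t+n\cdot z$, then integration along lines gives
$$
{\rm p.v.}\int F(t+n\cdot z)\,\nu(dz)=
\frac{\lambda(p)}2\,t^{p-\alpha}\int_S|\theta\cdot n|^\alpha\mu(d\theta)\,.
$$
Here $\lambda(p)=\gamma(p)-1/\alpha$ in the killed case,
$\lambda(p)=\gamma(p)$ in the censored case, and, as in \cite{BBC,BD},
$$
\gamma(p)={\rm p.v.}\int_0^\infty\frac{y^p-1}{|y-1|^{1+\alpha}}\,dy
=\int_0^1\frac{(y^p-1)(1-y^{\alpha-p-1})}{(1-y)^{1+\alpha}}\,dy\,.
$$
We have $\gamma(\alpha-1)=0$. We also have $\gamma(\alpha/2)=1/\alpha$, which
expresses the classical harmonicity of $y_+^{\alpha/2}$ on the half-line. The
function $\gamma$ is strictly convex and symmetric about $(\alpha-1)/2$. So
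in both cases $\lambda(\beta)=0$ and $\lambda(\beta+\eta)>0$.

We claim that, uniformly in $\theta\in S$,
\begin{equation}\label{error}
\int_0^\infty\big|F(\omega(x+s\theta))-F(t+s\,n\cdot\theta)\big|\,
\frac{ds}{s^{1+\alpha}}\lesssim t^{p-\alpha+2\eta}\,.
\end{equation}
The two arguments of $F$ differ by at most $Cs^2$. For $s<t/2$ both lie in
$[t/2,3t/2]$, and this range contributes at most $Ct^{p-\alpha+1}$. The range
$s>1$ contributes $O(1)$, because $p<\alpha$. For $t/2\leq s\leq1$ we use
$|a_+^p-b_+^p|\leq|a-b|^p$. Since $p-\alpha+2\eta<0<p-2\eta$, the power terms
contribute at most a constant times
$$
\int_{t/2}^1s^{2p-1-\alpha}\,ds\lesssim
t^{p-\alpha+2\eta}\int_0^1s^{p-2\eta-1}\,ds\,.
$$
In the censored case there remains the term $t^p$, for those $s\in[t/2,1]$ at
which exactly one of the two arguments is positive. The values
$s\geq t^{2/3}$ contribute at most $Ct^{p-2\alpha/3}$. For $s<t^{2/3}$ we must
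have $|t+s\,n\cdot\theta|\leq Ct^{4/3}$. This confines $s$ to an interval
$[s_0,s_0(1+C't^{1/3})]$ with $s_0\geq t/2$, which contributes at most
$Ct^{p-\alpha+1/3}$. This proves (\ref{error}).

Let $w^\pm=\omega_+^\beta\pm\omega_+^{\beta+\eta}$, so that
$w^\pm\approx(1\wedge\delta)^\beta$. By the above,
$\cL\omega_+^{\beta+\eta}\approx\delta^{\beta+\eta-\alpha}$ and
$|\cL\omega_+^\beta|\lesssim\delta^{\beta+2\eta-\alpha}$ near $\partial D$.
Hence there is a constant $t_0>0$ such that $\pm\cL w^\pm\geq1$ where
$0<\delta<t_0$. Where $\delta\geq t_0$ we have $|\cL w^\pm|\leq C$.

These inequalities also hold in the weak sense. Indeed, let
$\chi\in C_c^\infty(\Rd)$. We have $|\nabla w^\pm|\lesssim\delta^{\beta-1}$
near $\partial D$ and $2\beta+1>\alpha$, so $\chi w^\pm\in H^{\alpha/2}$. It
is the weak limit, as $\eps\to0$, of the functions $\chi(w^\pm-\eps)_+$,
which are Lipschitz and compactly supported in $D$. So $\chi w^\pm\in\cF$,
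and $w^\pm$ are admissible in every ball. The pointwise inequalities may be
tested against nonnegative functions in $C_c^\infty(D)$, and they extend to
all test functions by density.

In particular $-\cL w^+\leq C$ in $B$, and (\ref{exit}) gives
$w^+\lesssim s_B$ on $\frac12B$. Next we choose a constant $C_1\geq1$ such
that $C_1w^-\geq s_B$ where $\delta\geq t_0$. The function
$\varphi=(s_B-C_1w^-)_+\in\cF_B$ vanishes there, so
$\cE(\varphi,\varphi)\leq(1-C_1)\int\varphi\leq0$. Thus $s_B\leq C_1w^-$.
\end{proof}

\begin{lem}\label{thin}
For every $\eps>0$ there is $c_0>0$ with the following property. If
$|D\cap B_t|\leq c_0t^d$ for all $t\leq r$, then
$s_{B_r}\lesssim t^\alpha(r/t)^\eps$ on $B_t$ for all $t\leq r$.
\end{lem}
\begin{proof}
Let $r=1$ and $h=s_{B_1}$. We put
$$
m_k=2^{k\alpha}\sup_{B_{2^{-k}}}h\,,\qquad T_k=1+m_0+\ldots+m_k\,.
$$
By Lemma~\ref{green}(i), $T_1\lesssim1$. The function
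$\tilde h=h1_{B_{2^{-k}}}$ vanishes outside $D$ and does not exceed
$2^{-k\alpha}T_k$. By (\ref{cut}), $-\cL\tilde h\lesssim T_k$ in
$B_{2^{-k-1}}$. So (\ref{dg}) gives
$m_{k+2}\leq C(\eps'+C_{\eps'}c_0)T_k$ for every $\eps'>0$. We choose
$\eps'$, and then $c_0$, so that $m_{k+2}\leq(2^\eps-1)T_k$. Then
$T_{k+2}\leq2^\eps T_{k+1}$, and $m_k\lesssim2^{k\eps}$.
\end{proof}

We end with the probabilistic meaning of harmonicity. Let $X$ be the stable
process in the killed case, and the process with the Dirichlet form
$(\cE,\cF)$ in the censored case. Let $\tau$ be its exit time from $D\cap B$,
and let $u(x)=E^xg(X_\tau)$, where $g$ vanishes at the cemetery. Suppose that
$g\in C_c^\infty(\Omega)$ vanishes on a ball $B'\Subset B$. Then $u$ is
harmonic in $B'$ by \cite[Theorem 4.3.2]{FOT}. By (\ref{cacc}), harmonicity
is preserved under bounded pointwise convergence. So $u$ is harmonic in $B$
for every bounded Borel $g$ vanishing on $B$. Our estimates pass to
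increasing limits, hence they hold for all nonnegative regular harmonic
functions of $X$ with zero boundary values in $B$. Conversely, the functions
$g+G_BNg$ used in the proof of necessity are regular harmonic, by the
Ikeda--Watanabe formula. Thus Theorem~\ref{main} is valid with either
definition.

\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg,
\emph{Function Spaces and Potential Theory}, Springer, Berlin, 1996.

\bibitem{Bo} K.~Bogdan, The boundary Harnack principle for the fractional
Laplacian, \emph{Studia Math.} 123 (1997), 43--80.

\bibitem{BBC} K.~Bogdan, K.~Burdzy and Z.-Q. Chen, Censored stable processes,
\emph{Probab. Theory Related Fields} 127 (2003), 89--152.

\bibitem{BD} K.~Bogdan and B.~Dyda, The best constant in a fractional Hardy
inequality, \emph{Math. Nachr.} 284 (2011), 629--638.

\bibitem{BKK1} K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki, Estimates and
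structure of $\alpha$-harmonic functions,
\emph{Probab. Theory Related Fields} 140 (2008), 345--381.

\bibitem{BKK2} K.~Bogdan, T.~Kumagai and M.~Kwa\'snicki, Boundary Harnack
inequality for Markov processes with jumps,
\emph{Trans. Amer. Math. Soc.} 367 (2015), 477--517.

\bibitem{BS} K.~Bogdan and P.~Sztonyk, Estimates of the potential kernel and
Harnack's inequality for the anisotropic fractional Laplacian,
\emph{Studia Math.} 181 (2007), 101--123.

\bibitem{CC} S.~Cao and Z.-Q. Chen, Uniform boundary Harnack principle for
non-local operators on metric measure spaces, arXiv:2410.20719.

\bibitem{CW} Z.-Q. Chen and J.-M. Wang, Boundary Harnack principle for
non-local operators on metric measure spaces, arXiv:2312.02455.

\bibitem{DZ} M.~C. Delfour and J.-P. Zol\'esio, \emph{Shapes and Geometries},
2nd ed., SIAM, Philadelphia, 2011.

\bibitem{FOT} M.~Fukushima, Y.~Oshima and M.~Takeda, \emph{Dirichlet Forms
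and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{GR} F.~Grube and X.~Ros-Oton, Boundary regularity for general
elliptic operators of order $2s$, arXiv:2605.18711.

\bibitem{Gu} Q.-Y. Guan, Boundary Harnack inequalities for regional
fractional Laplacian, arXiv:0705.1614.

\bibitem{KLV} A.~K\"aenm\"aki, J.~Lehrb\"ack and M.~Vuorinen, Dimensions,
Whitney covers, and tubular neighborhoods,
\emph{Indiana Univ. Math. J.} 62 (2013), 1861--1889.

\bibitem{LS} M.~Loss and C.~Sloane, Hardy inequalities for fractional
integrals on general domains, \emph{J. Funct. Anal.} 259 (2010), 1369--1379.

\bibitem{RS} X.~Ros-Oton and J.~Serra, Regularity theory for general stable
operators, \emph{J. Differential Equations} 260 (2016), 8675--8715.

\bibitem{RW} X.~Ros-Oton and M.~Weidner, Obstacle problems for nonlocal
operators with singular kernels, arXiv:2308.01695.

\bibitem{Sz} P.~Sztonyk, Boundary potential theory for stable L\'evy
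processes, \emph{Colloq. Math.} 95 (2003), 191--206.

\bibitem{Zy} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
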